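\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}

\title{\bf The homotopy type of spaces of real resultants:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\K=\R$ or $\C$, consider the $m$-tuples of monic polynomials of degree
$d$ over $\K$ that share no real root of multiplicity $n$ or more.
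Kozlowski and Yamaguchi showed that the space of such tuples is homotopy
equivalent to a stage of the James construction, and that its jet map
approximates the loop space of a sphere. We prove these results without
simplicial resolutions, spectral sequences, stabilization or scanning.
Factoring out the common real roots gives the homology, and one explicit
product of spheres shows what the jet map does to it. We also correct the
original statement in the top dimension of its range, where the map on
homotopy groups is always surjective but usually not injective, and we
determine exactly when it is injective.
\end{abstract}

\section{Introduction}\label{sec: intro}

\paragraph{The motivation.}
Arnold \cite{Ar2} found the homology of the space of real monic polynomials
without real roots of multiplicity $\geq n$, and Vassiliev \cite{Va} showed
that this space approximates $\Omega S^{n-1}$. Mostovoy \cite{Mo} obtained an
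approximation theorem of the same kind for tuples of real polynomials without
a common real root. Kozlowski and Yamaguchi \cite{KY2}, prompted by work of
Farb and Wolfson \cite{FW}, placed both examples in one family of spaces
$\Q^{d,m}_n(\K)$ and determined their homotopy types.

Their proof compares $\Q^{d,m}_n(\K)$ with the loop space by letting $d$ tend
to infinity. The purpose of this note is to show that the comparison is much
easier if one makes it directly, for the given $d$.

\paragraph{Definitions and notation.}
Let $d,m,n$ be positive integers, let $\K=\R$ or $\C$, and put
$d(\K)=\dim_\R\K$. We assume throughout that $d(\K)mn\geq 4$, and we write
\begin{equation}
N=d(\K)mn-2,\qquad k=\lfloor d/n\rfloor,\qquad
D=D(d;m,n,\K)=(k+1)N-1 .
\end{equation}
Thus $N\geq 2$. We regard $V=\K^{mn}$ as a real Euclidean space with inner
product $\langle\ ,\ \rangle$, unit sphere $S^{N+1}$ and projective space
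$\RP^{N+1}$. Coefficients are in $\Z$ unless indicated.

\begin{definition}
(i) Let $A_d$ be the affine space of $m$-tuples $f=(f_1,\dots,f_m)$ of monic
polynomials of degree $d$ in $\K[z]$. The subspace
$Q_d=\Q^{d,m}_n(\K)$ consists of those $f$ for which there is no $x\in\R$
such that $(z-x)^n$ divides every $f_r$. For $d=0$ we let $A_0=Q_0$ be the
single point $(1,\dots,1)$.

(ii) To any $f\in\K[z]^m$, monic or not, we attach the polynomial curve
$\gamma_f:\R\to V$,
\begin{equation}
\gamma_f(x)=\big(f_r(x),\ f_r(x)+f_r'(x),\ \dots,\
f_r(x)+f_r^{(n-1)}(x)\big)_{1\leq r\leq m}.
\end{equation}
It depends linearly on $f$, and $\gamma_f(x)=0$ exactly when $(z-x)^n$ divides
every $f_r$.

(iii) Let $e\in S^{N+1}$ be the unit vector in the direction $(1,\dots,1)$.
The {\it jet map}
\begin{equation}
j=j^{d,m}_{n,\K}:\Q^{d,m}_n(\K)\to\Omega_{[d]_2}\RP^{N+1}\simeq\Omega S^{N+1}
\end{equation}
sends $f$ to the loop on $S^1=\R\cup\{\infty\}$ given by
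$x\mapsto[\gamma_f(x)]$ and $\infty\mapsto[e]$. The subscript $[d]_2$ selects
the loops of class $d$ mod $2$ in $\pi_1(\RP^{N+1})=\Z/2$.

(iv) The {\it jet embedding} $\Q^{d,m}_n(\K)\to\Q^{d,mn}_1(\K)$ sends $f$ to
the $mn$ polynomials that are the coordinates of $\gamma_f$.
\end{definition}

A map is a {\it homotopy equivalence through dimension} $L$ if it is bijective
on $\pi_q$ for $q\leq L$. It is a {\it homotopy equivalence up to dimension}
$L$ if it is bijective on $\pi_q$ for $q<L$ and surjective on $\pi_L$.
The same terms are used for homology.

\paragraph{Related known results.}
The cases $m=1$ and $n=1$ are treated in \cite{Va}, \cite{GKY}, \cite{Mo} and
\cite{KY1}. For general $(m,n)$ the only proof known to us is that of
\cite{KY2}. It computes the homology of $Q_d$ from the spectral sequence of a
simplicial resolution, proves homological stability by comparing such spectral
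sequences, and identifies $\lim_d Q_d$ by scanning and two quasifibration
arguments. The later generalization \cite{KY4} also relies on scanning.
For $n=1$ and $\K=\R$, Mostovoy \cite{Mo} identifies the limit in another way,
by Weierstrass approximation and configurations of particles mod $2$, and then
uses Segal's stability argument \cite{Se} to reach dimension $dN$.

We use none of these results. Apart from textbook algebraic topology, the
proofs of the two main theorems need only the classical description of the
loop space of a sphere (see also \cite[\S 3.C, \S 4.J]{Ha}).

\begin{theorem}[\cite{BS}, \cite{Ja}]\label{thm: classical}
{\rm (i)} The Pontryagin ring $H_*(\Omega S^{N+1})$ is a polynomial ring
$\Z[t]$ with $\deg t=N$. A map $S^N\to\Omega S^{N+1}$ represents $\pm t$ if
its adjoint $S^N\times S^1\to S^{N+1}$ has degree $\pm1$.

{\rm (ii)} The space $\Omega S^{N+1}$ is homotopy equivalent to the James
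construction $J(S^N)$, a CW complex with one cell in each of the dimensions
$0,N,2N,\dots$. \qed
\end{theorem}

We write $J_l(S^N)$ for the $lN$-skeleton of $J(S^N)$.

\paragraph{The main results.}
The next four statements are Theorem 1.8, Corollaries 1.9 and 1.10, and
Theorem 1.11 of \cite{KY2}, with the corrections explained in
Remark \ref{rmk: correction}.

\begin{theorem}\label{thm: I}
The jet map $j:\Q^{d,m}_n(\K)\to\Omega_{[d]_2}\RP^{N+1}$ is a homology
equivalence through dimension $D$ and a homotopy equivalence up to
dimension $D$.
\end{theorem}

\begin{corollary}\label{cor: equivariant}
Suppose that $mn\geq4$, and let $\Z/2$ act on polynomials and on $\C^{mn}$ by
conjugation. Then the conclusions of Theorem \ref{thm: I} hold for
$j^{d,m}_{n,\C}$ on the fixed sets of both subgroups of $\Z/2$, with
$D=D(d;m,n,\R)$.
\end{corollary}

\begin{corollary}\label{cor: embedding}
The jet embedding $\Q^{d,m}_n(\K)\to\Q^{d,mn}_1(\K)$ is a homology equivalence
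through dimension $D$ and a homotopy equivalence up to dimension $D$.
\end{corollary}

\begin{theorem}\label{thm: II}
There is a homotopy equivalence $\Q^{d,m}_n(\K)\simeq J_k(S^N)$ under which
the jet map corresponds, up to homotopy, to the inclusion
$J_k(S^N)\subset J(S^N)$. In particular,
$$
\Q^{d,m}_n(\K)\simeq\Q^{md,1}_{mn}(\K)\simeq\Q^{\lfloor d/n\rfloor,mn}_1(\K).
$$
\end{theorem}

\begin{remark}\label{rmk: correction}
(i) In \cite{KY2} the jet map is said to be a homotopy equivalence
{\it through} dimension $D$, and the corollaries are worded in the same way.
This adds to Theorem \ref{thm: I} the injectivity of $j_*$ on $\pi_D$, which
is false in general. Take $\K=\R$ and $(d,m,n)=(1,4,1)$, so that $N=2$ and
$D=3$. Then $Q_1$ is the complement of a line in $\R^4$, so
$\pi_3(Q_1)=\pi_3(S^2)=\Z$, whereas $\pi_3(\Omega S^3)=\Z/2$.

(ii) The middle space in Theorem \ref{thm: II} appears in \cite{KY2} as
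$\Q^{d,1}_{mn}(\K)$. This is a misprint: for $d=n$ and $m\geq2$ that space is
contractible.
\end{remark}

Our last result proves the original wording of the main theorem in every case
in which it is true.

\begin{proposition}\label{prop: sharp}
The jet map is a homotopy equivalence through dimension $D$ if and only if
either $k=0$, or $k=1$ and $N\in\{3,7\}$.
\end{proposition}

In \S\ref{sec: discriminant} we compute the homology of $Q_d$. The filtration
used there goes back to Arnold \cite{Ar1} (see also \cite[\S5]{Se} and
\cite{FW}). Cones of ordered real roots are likewise a familiar tool (see
\cite{SW}), and for $m=1$, $\K=\R$ the answer is that of \cite{Ar2}. We claim
no novelty for this method. In \S\ref{sec: spheres} we map a product of $k$
spheres into $Q_d$ and evaluate the jet map on it. Building homology classes
of spaces of polynomials as loop products is also an old idea; see \cite{BM}
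for rational functions and \cite[\S5]{KY3} for loop products on the present
spaces. Our contribution is the direct evaluation in
Lemmas \ref{lmm: family} and \ref{lmm: meridians}, which makes any passage to
the limit unnecessary. The main results are deduced in \S\ref{sec: proofs}.

\section{The homology of the discriminant}\label{sec: discriminant}

In this section $H^*_c$ is Alexander--Spanier cohomology with compact
supports. We use its long exact sequence for a closed subset, together with
Alexander and Poincar\'e duality \cite[Chap.~6]{Sp}. For any locally compact
Hausdorff space $Y$,
\begin{equation}\label{eq: half-line}
H^*_c(Y\times[0,\infty))=0,
\end{equation}
because the one-point compactification of $Y\times[0,\infty)$ is a reduced
cone.

\begin{definition}
Each $f\in A_d$ factors uniquely as
\begin{equation}\label{eq: factor}
f=(z-x_1)^n\cdots(z-x_l)^n\,g,\qquad
x_1\leq\dots\leq x_l\ \mbox{ real},\quad g\in Q_{d-ln},
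\end{equation}
with $0\leq l\leq k$. Indeed, a real number $x$ has to occur in the list
exactly $\lfloor\frac1n\min_r\operatorname{ord}_xf_r\rfloor$ times. Let
$\Sigma_l\subset A_d$ be the set of those $f$ whose list has at least $l$
entries. Then $\Sigma_1=A_d\setminus Q_d$ is the {\it discriminant}, and
$\Sigma_{k+1}=\emptyset$.
\end{definition}

\begin{lemma}\label{lmm: recursion}
If $d\geq n$, then $Q_d$ is open in $A_d$ and
$\tilde H_q(Q_d)\cong H_{q-N}(Q_{d-n})$ for all $q\geq 0$.
\end{lemma}

\begin{proof}
For $1\leq l\leq k$ let
$W_l=\{x\in\R^l:x_1\leq\dots\leq x_l\}\cong\R\times[0,\infty)^{l-1}$.
The product in (\ref{eq: factor}) defines a map
$$
\mu_l:W_l\times A_{d-ln}\to A_d
$$
with image $\Sigma_l$. This map is proper, since a set of monic polynomials of
fixed degree has bounded coefficients if and only if it has bounded complex
roots. Hence $\mu_l$ is a closed map, $\Sigma_l$ is closed, and $Q_d$ is open.
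By the uniqueness of (\ref{eq: factor}), the full preimage of
$\Sigma_l\setminus\Sigma_{l+1}$ is $W_l\times Q_{d-ln}$, and $\mu_l$ is
injective on it. So $\mu_l$ restricts to a homeomorphism
$$
W_l\times Q_{d-ln}\cong\Sigma_l\setminus\Sigma_{l+1}.
$$

For $l\geq2$ this space has a factor $[0,\infty)$, so its $H_c^*$ vanishes by
(\ref{eq: half-line}). The exact sequences of the pairs
$(\Sigma_l,\Sigma_{l+1})$ now give
$H^*_c(\Sigma_2)\cong\dots\cong H^*_c(\Sigma_{k+1})=0$, and then
$H^*_c(\Sigma_1)\cong H^*_c(\R\times Q_{d-n})$.

Put $a=\dim_\R A_d$. Then $\R\times Q_{d-n}$ is an open subset of a Euclidean
space of dimension $a-N-1$. Alexander duality in $A_d$ and Poincar\'e duality
in $\R\times Q_{d-n}$ yield
\[
\tilde H_q(Q_d)\cong H_c^{a-q-1}(\Sigma_1)\cong
H_c^{a-q-1}(\R\times Q_{d-n})\cong H_{q-N}(Q_{d-n}).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor: homology}
The group $H_q(Q_d)$ is $\Z$ for $q=0,N,\dots,kN$, and is zero otherwise.
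\end{corollary}

\begin{proof}
If $k=0$, then $Q_d=A_d$ is contractible. Now use induction on $k$.
\end{proof}

\begin{lemma}\label{lmm: pi1}
The space $Q_d$ is simply connected.
\end{lemma}

\begin{proof}
This is the usual general position argument (cf.\ \cite[\S2]{Mo}).
We may assume $d\geq n$, and $Q_d$ is connected by
Corollary \ref{cor: homology}. A smooth loop in $Q_d$ bounds a smooth disc
$\varphi$ in $A_d$. The differences $\mu_1(y)-\varphi(s)$ depend smoothly on
$(a-N-1)+2<a$ parameters, so they form a set of measure zero. Translating
$\varphi$ by a small vector outside this set gives a disc in $Q_d$ whose
boundary is freely homotopic in $Q_d$ to the given loop.
\end{proof}

\section{Products of spheres and the jet map}\label{sec: spheres}

In this section we show that $j$ is surjective on homology in degrees
$\leq kN$. This is clear for $k=0$, so let $k\geq1$. Lifting loops to the
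double cover identifies $\Omega_{[d]_2}\RP^{N+1}$ with the space $\mathcal P$
of paths $[-\infty,\infty]\to S^{N+1}$ from $(-1)^de$ to $e$, and the jet map
becomes
$$
j(f)=\gamma_f/|\gamma_f|.
$$
We write $*$ for concatenation of paths, with a fixed choice of
parametrization, and $\bar\beta$ for the reverse of a path $\beta$.

We start from a curve $\gamma_g$ that passes $k$ times through the origin, and
push it off the origin at each passage. Each push has an $N$-sphere of
possible directions.

\begin{definition}
(i) Let
$$
p(z)=z^{d-kn}\prod_{i=1}^k(z-i)^n,\qquad g=(p,\dots,p)\in A_d,\qquad
\gamma=\gamma_g .
$$
Since $d-kn<n$, the zeros of $\gamma$ are exactly $1,\dots,k$. They are
simple, because the last coordinate of $\gamma'(i)$ is $p^{(n)}(i)\neq0$.
Put $w_i=\gamma'(i)/|\gamma'(i)|$. The curve $\gamma/|\gamma|$ jumps from
$-w_i$ to $w_i$ at $x=i$, and so it breaks into $k+1$ continuous paths
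$u_0,\dots,u_k$ in $S^{N+1}$, defined on
$[-\infty,1],[1,2],\dots,[k,\infty]$.

(ii) Let $S_i\cong S^N$ be the equator of $S^{N+1}$ orthogonal to $w_i$, and
put $T=S_1\times\dots\times S_k$. The meridian from $-w_i$ to $w_i$ through
$v_i\in S_i$ is the path
$$
\sigma_i(v_i)(\theta)=-w_i\cos\theta+v_i\sin\theta\qquad(0\leq\theta\leq\pi).
$$
Filling the jumps with meridians defines a map $\Phi:T\to\mathcal P$,
\begin{equation}\label{eq: Phi}
\Phi(v)=u_0*\sigma_1(v_1)*u_1*\dots*\sigma_k(v_k)*u_k .
\end{equation}
\end{definition}

\begin{lemma}\label{lmm: family}
There are $\epsilon>0$ and a continuous map $F:T\to Q_d$ such that, for every
$v\in T$,
\begin{equation}\label{eq: acute}
\gamma_{F(v)}(i)=\epsilon v_i\quad(1\leq i\leq k),\qquad
\langle\gamma_{F(v)}(x),\gamma(x)\rangle>0\quad
(x\in\R\setminus\{1,\dots,k\}).
\end{equation}
\end{lemma}

\begin{proof}
Consider the linear map $h\mapsto(\gamma_h(1),\dots,\gamma_h(k))\in V^k$ on
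$m$-tuples of polynomials of degree $<kn$. It is injective, since a tuple in
its kernel is divisible by $\prod_i(z-i)^n$, and hence bijective by a count of
dimensions. Let $h_v$ be the tuple sent to $v\in T$.

Put $\omega(x)=\prod_{i=1}^k(x-i)$. As the zeros of $\gamma$ are simple,
$|\gamma|^2=\omega^2R$, where $R$ is a real polynomial of degree $2d-2k$ that
is positive on $\R$. The real polynomial $\langle\gamma_{h_v},\gamma\rangle$
has degree $<2d$ and vanishes at each $i$. Its derivative at $i$ is
$\langle v_i,\gamma'(i)\rangle=0$. Therefore
$$
\langle\gamma_{h_v},\gamma\rangle=\omega^2R_v,\qquad\deg R_v<\deg R,
$$
where the coefficients of $R_v$ are continuous in $v$. Since $T$ is compact,
$R_v(x)/R(x)$ is bounded on $T\times\R$. Choose $\epsilon>0$ so that
$R+\epsilon R_v>0$ everywhere, and set
$$
F(v)=g+\epsilon h_v .
$$
This tuple lies in $A_d$ because $kn\leq d$. We have
$\gamma_{F(v)}(i)=\epsilon v_i$ and
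$\langle\gamma_{F(v)},\gamma\rangle=\omega^2(R+\epsilon R_v)$, which gives
(\ref{eq: acute}). In particular $\gamma_{F(v)}$ has no zero, so
$F(v)\in Q_d$.
\end{proof}

\begin{lemma}\label{lmm: meridians}
The maps $j\circ F$ and $\Phi$ from $T$ to $\mathcal P$ are homotopic.
\end{lemma}

\begin{proof}
The path $j(F(v))$ is at $v_i$ at time $i$. Cut it at the times $1,\dots,k$
into pieces $c_0(v),\dots,c_k(v)$ and let it pause at each cut. This change of
parameter deforms $j\circ F$ to
\begin{equation}\label{eq: pause}
v\mapsto c_0(v)*\underline{v_1}*c_1(v)*\dots*\underline{v_k}*c_k(v),
\end{equation}
where $\underline{v_i}$ is the constant path at $v_i$, defined on $[0,\pi]$.

At every time the paths (\ref{eq: Phi}) and (\ref{eq: pause}) have
non-negative inner product. For $u_i$ and $c_i(v)$ this follows from
(\ref{eq: acute}) and continuity. For $\sigma_i(v_i)$ and $\underline{v_i}$
the inner product is $\sin\theta$. The two paths are thus never antipodal, and
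they have the same end points. Linear interpolation, followed by radial
projection to $S^{N+1}$, is the required homotopy.
\end{proof}

\begin{corollary}\label{cor: onto}
The homomorphism $j_*:H_q(Q_d)\to H_q(\mathcal P)$ is surjective for
$q\leq kN$.
\end{corollary}

\begin{proof}
By Lemma \ref{lmm: meridians} it is enough to prove this for $\Phi_*$.
Choose great circle arcs $\beta_i$ from $e$ to the end point of $u_i$, with
$\beta_k$ constant, and define $\lambda_i:S_i\to\Omega S^{N+1}$ by
$$
\lambda_i(v_i)=\beta_{i-1}*\sigma_i(v_i)*u_i*\bar\beta_i .
$$
The meridians sweep out $S^{N+1}$ once and the other pieces do not depend on
$v_i$. So the adjoint of $\lambda_i$ has degree $\pm1$, and $\lambda_i$
represents $\pm t$ by Theorem \ref{thm: classical}(i). The homotopy
equivalence $\mathcal P\to\Omega S^{N+1}$, $c\mapsto\beta_0*\bar u_0*c$,
carries $\Phi$ to a map homotopic to the loop product
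$v\mapsto\lambda_1(v_1)*\dots*\lambda_k(v_k)$. For $0\leq l\leq k$ this
product sends the class of $S_1\times\dots\times S_l\times\{\mbox{point}\}$ to
$\pm t^l$, and these powers span $H_*(\Omega S^{N+1})$ in degrees $\leq kN$.
\end{proof}

\section{Proofs of the main results}\label{sec: proofs}

\begin{proof}[Proof of Theorem \ref{thm: I}]
Let $q\leq D$. By Corollary \ref{cor: homology} and
Theorem \ref{thm: classical}(i), the groups $H_q(Q_d)$ and
$H_q(\Omega S^{N+1})$ are both $\Z$ if $q\in\{0,N,\dots,kN\}$, and both zero
otherwise. A surjection $\Z\to\Z$ is an isomorphism, so $j$ is a homology
equivalence through dimension $D$ by Corollary \ref{cor: onto}. Both spaces
are simply connected (Lemma \ref{lmm: pi1}). By the relative Hurewicz theorem,
$j$ is a homotopy equivalence up to dimension $D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: equivariant}]
The map $j^{d,m}_{n,\C}$ commutes with conjugation. The fixed tuples are the
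real ones, and the fixed paths in $\mathcal P$ are those in the unit sphere of
$\R^{mn}$. So the map of $\Z/2$-fixed sets is $j^{d,m}_{n,\R}$. Apply
Theorem \ref{thm: I} over both fields, noting that
$D(d;m,n,\R)<D(d;m,n,\C)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: embedding}]
For $n=1$ the jet embedding is the identity. For $n\geq2$ we have
$D(d;mn,1,\K)>D$, so $j^{d,mn}_{1,\K}$ is bijective on $H_q$ and $\pi_q$ for
all $q\leq D$. Its composite with the jet embedding is $j^{d,m}_{n,\K}$, to
which Theorem \ref{thm: I} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: II}]
The manifold $Q_d$ is simply connected, and its homology is free, finitely
generated and zero above degree $kN$. It therefore has the homotopy type of a
CW complex of dimension $kN$ \cite[Proposition 4C.1]{Ha}. By cellular
approximation, $j:Q_d\to\Omega S^{N+1}\simeq J(S^N)$ is homotopic to a map
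$\psi$ into $J_k(S^N)$. Both $j$ and the inclusion $J_k(S^N)\subset J(S^N)$
are homology equivalences through dimension $D$, hence so is
$\psi:Q_d\to J_k(S^N)$. Above degree $D$ neither of these two spaces has
homology. Thus $\psi$ is a homology equivalence of simply connected spaces,
and a homotopy equivalence by Whitehead's theorem. The three spaces in the
last assertion have the same $N$ and the same $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: sharp}]
We must decide when $j_*$ is injective on $\pi_D$. If $k=0$ it is, since $Q_d$
is contractible. Let $k\geq1$. By Theorem \ref{thm: II}, its kernel is
generated by the attaching map $\alpha\in\pi_D(J_k(S^N))$ of the
$(k+1)N$-cell of $J(S^N)$.

If $k=1$, then $\alpha$ is, up to sign, the Whitehead square of the identity
of $S^N$. It vanishes exactly when $S^N$ is an $H$-space. By Adams' theorem
\cite{Ad}, for $N\geq2$ this means $N=3$ or $7$.

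Let $k\geq2$ and suppose that $\alpha=0$. Then
$J_{k+1}(S^N)\simeq J_k(S^N)\vee S^{(k+1)N}$, so no non-zero class in
$H^{(k+1)N}(J(S^N);\mathbb Q)$ is a product of classes of positive degree.
However, $H^*(J(S^N);\mathbb Q)$ is $\mathbb Q[\xi]$ for even $N$ and
$\Lambda[\xi]\otimes\mathbb Q[\eta]$ for odd $N$, with $\deg\xi=N$ and
$\deg\eta=2N$ \cite[Proposition 3.22]{Ha}. In either case the non-zero
monomial of degree $(k+1)N\geq3N$ is such a product. Hence $\alpha\neq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad}
J. F. Adams, On the non-existence of elements of Hopf invariant one,
Ann. of Math. {\bf 72} (1960), 20--104.

\bibitem{Ar1}
V. I. Arnold, On some topological invariants of algebraic functions,
Trans. Moscow Math. Soc. {\bf 21} (1970), 30--52.

\bibitem{Ar2}
V. I. Arnold, Spaces of functions with moderate singularities,
Funct. Anal. Appl. {\bf 23} (1989), 169--177.

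\bibitem{BS}
R. Bott and H. Samelson, On the Pontryagin product in spaces of paths,
Comment. Math. Helv. {\bf 27} (1953), 320--337.

\bibitem{BM}
C. P. Boyer and B. M. Mann, Monopoles, non-linear $\sigma$ models, and
two-fold loop spaces, Comm. Math. Phys. {\bf 115} (1988), 571--594.

\bibitem{FW}
B. Farb and J. Wolfson, Topology and arithmetic of resultants, I,
New York J. Math. {\bf 22} (2016), 801--821.

\bibitem{GKY}
M. A. Guest, A. Kozlowski and K. Yamaguchi, Spaces of polynomials with roots
of bounded multiplicity, Fund. Math. {\bf 161} (1999), 93--117.

\bibitem{Ha}
A. Hatcher, Algebraic Topology, Cambridge University Press, 2002.

\bibitem{Ja}
I. M. James, Reduced product spaces, Ann. of Math. {\bf 62} (1955), 170--197.

\bibitem{KY1}
A. Kozlowski and K. Yamaguchi, Topology of complements of discriminants and
resultants, J. Math. Soc. Japan {\bf 52} (2000), 949--959.

\bibitem{KY2}
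A. Kozlowski and K. Yamaguchi, The homotopy type of spaces of real resultants
with bounded multiplicity, J. Math. Soc. Japan {\bf 74} (2022), 1047--1077;
arXiv:1803.02154. Statements and numbering are cited from the arXiv text.

\bibitem{KY3}
A. Kozlowski and K. Yamaguchi, Spaces of non-resultant systems of bounded
multiplicity with real coefficients, arXiv:2212.05494.

\bibitem{KY4}
A. Kozlowski and K. Yamaguchi, Spaces of non-resultant systems of real bounded
multiplicity determined by a toric variety, arXiv:2405.07372.

\bibitem{Mo}
J. Mostovoy, Spaces of rational loops on a real projective space,
Trans. Amer. Math. Soc. {\bf 353} (2001), 1959--1970.

\bibitem{Se}
G. Segal, The topology of spaces of rational functions,
Acta Math. {\bf 143} (1979), 39--72.

\bibitem{SW}
B. Shapiro and V. Welker, Combinatorics and topology of stratifications of the
space of monic polynomials with real coefficients, arXiv:math/9609211.

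\bibitem{Sp}
E. H. Spanier, Algebraic Topology, McGraw-Hill, 1966.

\bibitem{Va}
V. A. Vassiliev, Complements of Discriminants of Smooth Maps: Topology and
Applications, revised ed., Transl. Math. Monographs {\bf 98},
Amer. Math. Soc., 1994.

\end{thebibliography}

\end{document}
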